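\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\EF}[1]{\textup{EF}$#1$}
\newcommand{\DEF}[1]{\textup{DEF}$#1$}
\newcommand{\V}{\mathcal{V}}
\newcommand{\err}{\operatorname{err}}

\title{Tight Bounds for Double Envy-Freeness in Two-Sided Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study many-to-many matching between two sets of agents, each of whom has an additive valuation over the agents on the other side. A matching is \emph{doubly envy-free up to $c$ matches} (\DEF{c}) if any envy between two agents on the same side disappears once at most $c$ partners are removed from the envied agent. Freeman, Micha, and Shah (2021) left open whether a complete \DEF{1} matching always exists. We show that it does not, even when valuations are binary and everyone has three partners, and that no constant $c$ suffices in general. We then determine the best possible guarantee up to a constant factor. When each side has $n$ agents and everyone has $d$ partners, it is $c=\Theta(\min\{\delta,\sqrt{\delta\ln(n/\delta)}\})$, where $\delta=\min\{d,n-d\}$. The lower bound holds for binary additive valuations. The upper bound holds for all additive valuations and is attained in expected polynomial time.
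\end{abstract}

\section{Introduction}\label{sec:intro}

Many allocation problems have people on both sides. Mentors are assigned to students, providers are recommended to customers~\cite{PBG+20}, and candidates are scheduled for interviews with employers. In such settings each participant receives several partners and cares about who they are. Fair division offers a natural standard for comparing the outcomes of two participants, namely \emph{envy-freeness up to one good} (\EF{1})~\cite{LMM+04,B11}.

Most of what is known about \EF{1} concerns goods that have no preferences of their own~\cite{AAB+23}. In that case an \EF{1} allocation is easy to find: under additive valuations, the agents can simply take turns picking~\cite{CKM+19}. Freeman, Micha, and Shah~\cite{FMS21} introduced a model in which the ``goods'' of each side are the agents of the other side, and asked for \EF{1} on both sides at once. They called this property \emph{double envy-freeness up to one match} (\DEF{1}). To exclude trivial solutions such as the empty matching, the matching must be \emph{complete}, meaning that everyone receives a prescribed number of partners. They showed that an ordinal strengthening of \DEF{1} is attainable when the agents on each side agree on a ranking, and is not attainable in general. Whether a complete \DEF{1} matching always exists was left open.

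The following situation shows what can go wrong. Suppose that each side has $n$ agents and that everyone needs three partners. Suppose also that interest is never mutual: in every potential pair, exactly one of the two agents approves the other. An agent who sees three of her approved partners in somebody else's bundle needs two approved partners of her own. If all $2n$ agents are in this position, then they need $4n$ approved partners in total. The matching has only $3n$ pairs, and each pair serves just one of its members. The designer's only way out is to arrange the bundles so that many agents see nothing this attractive. We show that there are preferences for which no such arrangement exists.

It is then natural to ask how much envy has to be tolerated. Write \DEF{c} for the relaxation that allows $c$ partners to be removed. Let $c^*(n,d)$ be the smallest $c$ for which a complete \DEF{c} matching is guaranteed when each side has $n$ agents and everyone has $d$ partners.

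\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Number of partners} & \textbf{Lower bound} & \textbf{Upper bound}\\
 & (binary additive) & (general additive)\\
\hline
$d$ fixed, $n$ large & $\lceil d/2\rceil$ (Cor.~\ref{cor:def1}) & $d$ (trivial)\\
\hline
$\delta\le\ln n$ & $\Omega(\delta)$ (Th.~\ref{thm:lower}) & $\delta$ (trivial)\\
\hline
$\delta>\ln n$ & $\Omega(\sqrt{\delta\ln(n/\delta)})$ (Th.~\ref{thm:lower}) & $O(\sqrt{\delta\ln(n/\delta)})$ (Th.~\ref{thm:upper})\\
\hline
$\delta=\Theta(n)$ & $\Omega(\sqrt n)$ (Th.~\ref{thm:lower}) & $O(\sqrt n)$ (Th.~\ref{thm:upper})\\
\hline
\end{tabular}
\caption{Bounds on $c^*(n,d)$, where $\delta=\min\{d,n-d\}$. Each row is a range of the number of partners per agent. All hidden constants are absolute, apart from the dependence on $\delta/n$ in the last row.}
\label{tab:results}
\end{table}

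\paragraph{Our Contributions.}
We answer the question of Freeman et al.\ in the negative, and we determine $c^*(n,d)$ up to a constant factor for all $n$ and $d$. Table~\ref{tab:results} collects the bounds.
\begin{itemize}
\item For \emph{binary additive} valuations, we show that a complete \DEF{c} matching can fail to exist whenever the degrees $d_L$ and $d_R$ of the two sides satisfy $c/d_L+c/d_R<1$ (Theorem~\ref{thm:fixed}). In particular, \DEF{1} can fail as soon as both degrees are at least two and one of them is at least three. This decides the existence question for every pair of degrees except $(2,2)$.
\item Again for \emph{binary additive} valuations, we prove that $c^*(n,d)=\Omega(\min\{\delta,\sqrt{\delta\ln(n/\delta)}\})$, where $\delta=\min\{d,n-d\}$ (Theorem~\ref{thm:lower}). Thus, when $\delta$ is at most logarithmic in $n$, no method beats an arbitrary complete matching by more than a constant factor in the worst case.
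\item For \emph{general additive} valuations, we give a randomized algorithm that runs in expected polynomial time and matches this lower bound up to a constant factor (Theorem~\ref{thm:upper}). It arranges each side on a circle so that every arc is a representative sample for every agent on the other side.
\end{itemize}
Our negative instances come from the probabilistic method. They are large, and we have not tried to optimize their size or the constants.

\paragraph{Related Work.}
The closest work is that of Freeman et al.~\cite{FMS21}, whose model we use. Their impossibility result is for a stochastic-dominance version of \DEF{1}, which requires one matching to be \DEF{1} for \emph{all} additive valuations consistent with given rankings. It does not rule out \DEF{1} for a given valuation profile. Other notions of two-sided fairness have been studied for recommendation~\cite{PBG+20}, for repeated matching~\cite{GKP20}, and for assigning players to teams, where one side asks for \EF{1} and the other for stability~\cite{IKSS24}.

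Our proofs use discrepancy theory. Manurangsi and Suksompong~\cite{MS22} connected it to envy-freeness up to $c$ goods in fair division among groups. We use their device of treating each agent's most valuable goods separately, together with Spencer's theorem~\cite{S85,LM15} and recursive splitting of the kind used for multicolor discrepancy~\cite{DS03}.

Lower bounds for groups and couples appear in~\cite{MS22,CLS25,MM26,GY26,D26}. There, several agents share a bundle, and their conflicting valuations prevent them from all profiting from its contents. In our model every agent has her own bundle, and the conflict is instead between the two members of each matched pair. Obtaining discrepancy lower bounds from random sign matrices is classical~\cite{AS16}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem instance.}
An instance is a tuple $\langle L,R,d_L,d_R,\V\rangle$. Here $L$ and $R$ are disjoint finite sets of \emph{left} and \emph{right agents}, and $\V$ is a valuation profile. The \emph{degrees} $d_L\le|R|$ and $d_R\le|L|$ are positive integers with $|L|\,d_L=|R|\,d_R$. For an agent $a$, let $P_a$ denote the opposite side, that is, her set of potential partners. A \emph{peer} of $a$ is any agent on her own side, including $a$ herself. An \emph{$(n,d)$-instance} is one with $|L|=|R|=n$ and $d_L=d_R=d$. For such instances we assume $1\le d\le n-1$ and write $\delta=\min\{d,n-d\}$.

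\paragraph{Valuation function.}
Each agent $a$ has a value $v_a(b)\ge0$ for every $b\in P_a$. Valuations are \emph{additive}, so $v_a(S)=\sum_{b\in S}v_a(b)$ for $S\subseteq P_a$. They are \emph{binary additive} if all values lie in $\{0,1\}$, in which case $a$ \emph{approves} $b$ when $v_a(b)=1$. For any function $f$ on agents, we likewise write $f(S)=\sum_{b\in S}f(b)$.

\paragraph{Matching.}
A \emph{matching} is a set $X\subseteq L\times R$. The \emph{bundle} $X_a\subseteq P_a$ of agent $a$ is the set of her partners in $X$. The matching is \emph{complete} if every left agent has exactly $d_L$ partners and every right agent has exactly $d_R$ partners.

\paragraph{Fairness notions.}
Let $c\ge0$ be an integer. A matching $X$ is \emph{doubly envy-free up to $c$ matches} (\DEF{c}) if, for every agent $a\in L\cup R$ and every peer $b$ of $a$, there is a set $S\subseteq X_b$ with $|S|\le c$ and $v_a(X_a)\ge v_a(X_b\setminus S)$. Under binary additive valuations, this is equivalent to
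\begin{equation}\label{eq:binary}
v_a(X_b)-v_a(X_a)\le c\qquad\text{for every agent $a$ and every peer $b$ of $a$.}
\end{equation}
We write $c^*(n,d)$ for the least $c$ such that every $(n,d)$-instance has a complete \DEF{c} matching. Every complete matching of an $(n,d)$-instance is \DEF{\delta}, because the set $S=X_b\setminus X_a$ has at most $\delta$ elements.

\paragraph{Probabilistic tools.}
A \emph{random sign} is a uniformly random element of $\{-1,1\}$. We use Chebyshev's inequality, Hoeffding's inequality, and the following two standard facts about a sum $Z$ of $u\ge1$ independent random signs:
\begin{equation}\label{eq:signs}
\max_z\Pr[Z=z]\le\frac1{\sqrt u}\qquad\text{and}\qquad\Pr\Big[Z\ge\frac{\sqrt u}2\Big]\ge\frac3{32}.
\end{equation}
The first is the usual bound on the central binomial coefficient. For the second, $\mathbb E Z^2=u$ and $\mathbb E Z^4\le3u^2$, so the Paley--Zygmund inequality gives $\Pr[Z^2\ge u/4]\ge3/16$, and $Z$ is symmetric.

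Proofs that are not given in the main text appear in the appendix.

\section{Binary Additive Valuations}\label{sec:binary}

Our lower bounds use instances in which interest is never mutual. Given a matrix $H\in\{-1,1\}^{L\times R}$, the \emph{opposed instance} of $H$ is defined as follows. For $i\in L$ and $j\in R$, agent $i$ approves $j$ if $H_{ij}=1$, and agent $j$ approves $i$ if $H_{ij}=-1$. There are no other approvals. Since each pair contributes one unit of value to exactly one of its members, every matching $X$ satisfies
\begin{equation}\label{eq:constant}
\sum_{a\in L\cup R}v_a(X_a)=|X|.
\end{equation}
A \emph{random} matrix is one whose entries are independent random signs.

\paragraph{Envy-Freeness Up to One Match.}
We begin with fixed degrees. The first result covers \DEF{1}, and the same argument handles every fixed $c$.

\begin{theorem}\label{thm:fixed}
Let $d_L,d_R\ge1$ and $c\ge0$ be integers with $c/d_L+c/d_R<1$. For all sufficiently large $|L|$ and $|R|$ with $|L|\,d_L=|R|\,d_R$, there is an instance with binary additive valuations that has no complete \DEF{c} matching.
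\end{theorem}

The designer chooses the matching after seeing the preferences, and there are too many matchings for a direct union bound. However, every complete matching contains a constant number of disjoint bundles on each side, and these can be chosen in only polynomially many ways. Under random preferences, those few bundles already give almost every agent something to envy.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Since $2-c/d_L-c/d_R>1$, we can fix $\eta\in(0,1)$ such that
\begin{equation}\label{eq:eta}
(1-\eta)\Big(2-\frac c{d_L}-\frac c{d_R}\Big)>1.
\end{equation}
Also fix an integer $K\ge1$ with $(1-2^{-\max\{d_L,d_R\}})^K\le\eta/2$. Call an agent \emph{tempted} in a complete matching if she approves every member of the bundle of some peer. We claim that there is a matrix $H$ for which, in every complete matching, at least a $1-\eta$ fraction of each side is tempted.

Let $H$ be random, and fix pairwise disjoint sets $S_1,\dots,S_K\subseteq R$ of size $d_L$. Say that a left agent \emph{misses} this family if none of the $K$ sets consists entirely of agents she approves. This has probability $(1-2^{-d_L})^K\le\eta/2$, independently for different left agents. By Hoeffding's inequality, more than $\eta|L|$ left agents miss the family with probability at most $\exp(-\eta^2|L|/2)$. There are at most $|R|^{Kd_L}$ families, and the ratio $|R|/|L|=d_L/d_R$ is fixed. Hence, with probability tending to one as the sides grow, every family is missed by at most $\eta|L|$ left agents. The same holds with the two sides interchanged. Fix a matrix $H$ with both properties.

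Now let $X$ be any complete matching. The bundle of a left agent intersects the bundles of at most $d_Ld_R$ left agents, including herself. So if $|L|\ge Kd_Ld_R$, we can greedily select $K$ left agents with pairwise disjoint bundles. Every left agent who does not miss these bundles is tempted. The same argument applies to the right side, and the claim follows.

Suppose that $X$ is \DEF{c}. By~\eqref{eq:binary}, a tempted left agent has value at least $d_L-c$, and a tempted right agent has value at least $d_R-c$. Since $|X|=|L|\,d_L=|R|\,d_R$, we obtain
\[
\sum_{a\in L\cup R}v_a(X_a)\ \ge\ (1-\eta)\big(|L|(d_L-c)+|R|(d_R-c)\big)
=(1-\eta)\Big(2-\frac c{d_L}-\frac c{d_R}\Big)|X|.
\]
By~\eqref{eq:eta}, the right-hand side exceeds $|X|$, which contradicts~\eqref{eq:constant}.
\end{proof}

Taking $c=1$, or taking equal degrees, gives the following.

\begin{corollary}\label{cor:def1}
If $d_L,d_R\ge2$ and $\max\{d_L,d_R\}\ge3$, then a complete \DEF{1} matching can fail to exist, even for binary additive valuations. Moreover, for every fixed $d$ and all sufficiently large $n$, we have $c^*(n,d)\ge\lceil d/2\rceil$.
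\end{corollary}

If one of the degrees is one, say $d_R=1$, then a complete \DEF{1} matching always exists. The condition is vacuous for the right agents, and round-robin picking by the left agents is \EF{1}~\cite{CKM+19} and gives each of them $d_L$ partners. Thus only the pair of degrees $(2,2)$ remains undecided.

Ties and zero values play no role in these examples. Add to each value a positive number smaller than $1/\max\{d_L,d_R\}$. This raises the value of any bundle by less than one, so every violation of~\eqref{eq:binary} remains a violation of \DEF{c}. The same remark applies to all lower bounds below.

\paragraph{Envy-Freeness Up to $c$ Matches.}
When the degree grows with $n$, we can no longer expect agents to approve an entire bundle. We measure instead how far the best bundle lies above the average.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\kappa>0$ such that, for all $n$ and $1\le d\le n-1$, some $(n,d)$-instance with binary additive valuations has no complete \DEF{c} matching for any
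\[
c<\kappa\cdot\min\big\{\delta,\sqrt{\delta\ln(n/\delta)}\big\}.
\]
\end{theorem}

Consider an opposed $(n,d)$-instance. For an agent $a$ and a set $S\subseteq P_a$ of size $d$, define the \emph{excess}
\[
h_a(S)=2\Big(v_a(S)-\frac dn\,v_a(P_a)\Big).
\]
For a left agent $i$, write $H_i(S)=\sum_{j\in S}H_{ij}$. Then $H_i(S)=2v_i(S)-|S|$, and so
\begin{equation}\label{eq:excess}
h_i(S)=H_i(S)-\frac dn\,H_i(R).
\end{equation}
For a complete matching $X$, let $m_a(X)$ be the maximum of $h_a(X_b)$ over the peers $b$ of $a$. Each member of $P_a$ lies in exactly $d$ of the $n$ bundles of these peers. Therefore
\begin{equation}\label{eq:meanzero}
\sum_{b\text{ peer of }a}h_a(X_b)=0,\qquad\text{and in particular}\qquad m_a(X)\ge0.
\end{equation}

The next lemma turns the two-sided requirement into a condition on the left side alone.

\begin{lemma}\label{lem:average}
If $X$ is a complete \DEF{c} matching of an opposed $(n,d)$-instance, then $\sum_{i\in L}m_i(X)\le4cn$.
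\end{lemma}
\begin{proof}
By~\eqref{eq:constant}, we have $\sum_av_a(X_a)=nd$. We also have $\sum_av_a(P_a)=n^2$, since each of the $n^2$ pairs carries exactly one approval. Hence $\sum_ah_a(X_a)=0$. By~\eqref{eq:binary}, every agent satisfies $m_a(X)\le h_a(X_a)+2c$. Summing over all $2n$ agents gives $\sum_am_a(X)\le4cn$. The terms of the right agents are nonnegative by~\eqref{eq:meanzero} and can be dropped.
\end{proof}

It remains to find matrices for which $\sum_{i\in L}m_i(X)$ is large for every $X$. We will use the following union bound twice. A \emph{test} is a property of a row of $H$.

\begin{lemma}\label{lem:tests}
Consider at most $2^n$ tests, each of which is failed by a random row with probability at most $1/50$. Then there is an $n\times n$ sign matrix in which every test is passed by more than half of the rows.
\end{lemma}
\begin{proof}
In a random matrix, at least half of the rows fail a given test with probability at most $2^n\cdot50^{-n/2}<(2/7)^n$. The sum over all tests is less than $(4/7)^n<1$.
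\end{proof}

Our first application shows that no set of $d$ right agents looks average to most of the left agents.

\begin{lemma}\label{lem:dense}
If $10^4\le d\le n/2$, then there is an opposed $(n,d)$-instance in which every complete matching $X$ satisfies $\sum_{i\in L}m_i(X)\ge n\sqrt d/800$.
\end{lemma}
\begin{proof}
For each set $S\subseteq R$ of size $d$, consider the test $|h_i(S)|\ge\sqrt d/200$ on row $i$. With $p=d/n\le1/2$, equation~\eqref{eq:excess} reads
\[
h_i(S)=(1-p)H_i(S)-pH_i(R\setminus S).
\]
Condition on the entries outside $S$. The row fails the test only if $H_i(S)$ lies in a given interval of length at most $\sqrt d/50$. Consecutive values of $H_i(S)$ differ by two, so this interval contains at most $\sqrt d/100+1$ of them. By~\eqref{eq:signs}, the failure probability is at most $1/100+1/\sqrt d\le1/50$.

Lemma~\ref{lem:tests} now gives a matrix with $\sum_{i\in L}|h_i(S)|\ge n\sqrt d/400$ for every $S$ of size $d$. Let $X$ be a complete matching. By~\eqref{eq:meanzero},
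\[
m_i(X)\ \ge\ \frac1n\sum_{b\in L}\max\{h_i(X_b),0\}\ =\ \frac1{2n}\sum_{b\in L}|h_i(X_b)|.
\]
Summing over $i\in L$ and exchanging the two sums proves the lemma.
\end{proof}

When $n/d$ is large, every complete matching contains many nearly disjoint bundles. A random agent views them almost independently, so her favorite among them lies several standard deviations above the mean. This is the source of the logarithmic factor.

\begin{lemma}\label{lem:sparse}
There is an absolute constant $D_0\ge e^{15}$ with the following property. If $n/d\ge D_0$, then there is an opposed $(n,d)$-instance in which every complete matching $X$ satisfies
\[
\sum_{i\in L}m_i(X)\ge\frac n{96}\min\big\{d,\sqrt{d\ln(n/d)}\big\}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:binary}. We can now combine the two ranges.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\kappa=1/(3200\sqrt{\ln D_0})$, so that $\kappa<10^{-4}$. Suppose first that $d\le n/2$, and hence $\delta=d$. There are three cases.
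\begin{itemize}
\item If $n/d\ge D_0$, take the instance of Lemma~\ref{lem:sparse}. By Lemma~\ref{lem:average}, a complete \DEF{c} matching exists only if $c\ge\min\{d,\sqrt{d\ln(n/d)}\}/384$.
\item If $n/d<D_0$ and $d\ge10^4$, take the instance of Lemma~\ref{lem:dense}. By Lemma~\ref{lem:average}, a complete \DEF{c} matching exists only if $c\ge\sqrt d/3200\ge\kappa\sqrt{d\ln(n/d)}$.
\item If $n/d<D_0$ and $d<10^4$, then $\kappa d<1$, so we only need to exclude $c=0$. Let every left agent approve one and the same right agent, and let there be no other approvals. Since $1\le d<n$, some left agent is matched to this right agent and another is not. Thus no complete matching is \DEF{0}.
\end{itemize}

Now suppose that $d>n/2$. Take the $(n,n-d)$-instance just constructed, with valuations $v_a$, and define $v'_a(b)=1-v_a(b)$. If $X$ is a complete matching of degree $d$, then its complement $Y=(L\times R)\setminus X$ is a complete matching of degree $n-d$. For every peer $b$ of $a$, we have $v'_a(X_b)=d-v_a(P_a)+v_a(Y_b)$. By~\eqref{eq:binary}, $X$ is \DEF{c} under the valuations $v'_a$ if and only if $Y$ is \DEF{c} under the valuations $v_a$. This completes the proof.
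\end{proof}

\section{General Additive Valuations}\label{sec:additive}

We now show that the bound of Theorem~\ref{thm:lower} can be attained for all additive valuations.

\begin{theorem}\label{thm:upper}
Every $(n,d)$-instance has a complete \DEF{c} matching with $c=O(\sqrt{\delta\ln(n/\delta)})$. Such a matching can be computed in expected polynomial time.
\end{theorem}

The opposed instances show that we cannot count on giving agents more than their average share. We therefore aim to make all bundles look roughly average to everyone. To do so on both sides at once, we use a matching in which every bundle is an arc of a circle. The two circles can then be arranged independently of each other.

\paragraph{Balanced Cyclic Orders.}
For $0<s\le n$, define
\[
g(s)=\sqrt{s\ln(8n/s)}.
\]
An \emph{arc} of a cyclic order is a set of consecutive elements.

\begin{lemma}\label{lem:order}
There is an absolute constant $C\ge1$ with the following property. Let $\Omega$ be a set of size $n\ge2$, and let $\mathcal F$ be a family of at most $2n$ functions from $\Omega$ to $[0,1]$. Then there is a cyclic order of $\Omega$ such that every arc $I$ of size $d\in\{1,\dots,n-1\}$ satisfies
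\[
\Big|f(I)-\frac dn\,f(\Omega)\Big|\le C\,g(\min\{d,n-d\})\qquad\text{for all }f\in\mathcal F.
\]
This order can be computed in expected polynomial time.
\end{lemma}

The order is obtained by repeatedly halving $\Omega$ with Spencer's theorem. An error made while splitting a large set is shared among all of its descendants. As a result, the error on an arc is governed by the splits at the scale of that arc. The details are in Appendix~\ref{app:additive}.

\paragraph{Envy-Freeness Up to $c$ Matches.}
Balancing the valuations themselves would bound envy by a multiple of the agent's largest value, which does not imply \DEF{c}. Following Manurangsi and Suksompong~\cite{MS22}, we balance two functions for each agent. One counts her top partners, and the other measures the value of the rest.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $p=d/n$ and $\tau=\lceil C\,g(\delta)\rceil$. For each agent $a$, let $T_a\subseteq P_a$ consist of her $\min\{n,\lceil3\tau/p\rceil\}$ most valuable potential partners, with ties broken arbitrarily. Let $\theta_a$ be the smallest value that she assigns to a member of $T_a$. Define two functions on $P_a$. The function $f_a$ is the indicator of $T_a$. The function $f'_a$ is given by
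\[
f'_a(b)=\begin{cases}v_a(b)/\theta_a&\text{if $b\notin T_a$ and $\theta_a>0$,}\\0&\text{otherwise.}\end{cases}
\]
Both take values in $[0,1]$, and $v_a(S\setminus T_a)=\theta_af'_a(S)$ for every $S\subseteq P_a$.

Apply Lemma~\ref{lem:order} to $R$ with the $2n$ functions of the left agents, and call the resulting order $r_0,\dots,r_{n-1}$. Apply it to $L$ with the $2n$ functions of the right agents, and call that order $\ell_0,\dots,\ell_{n-1}$. Define
\[
X=\big\{(\ell_x,r_y):\ (x+y)\bmod n\in\{0,\dots,d-1\}\big\}.
\]
Every bundle of $X$, on either side, is an arc of size $d$. Hence $X$ is complete, and for every agent $a$ and every peer $b$ of $a$,
\begin{equation}\label{eq:balanced}
\big|\,|X_b\cap T_a|-p|T_a|\,\big|\le\tau\qquad\text{and}\qquad\big|f'_a(X_b)-pf'_a(P_a)\big|\le\tau.
\end{equation}

Fix $a$ and $b$, and remove the set $X_b\cap T_a$ from $X_b$. By~\eqref{eq:balanced}, this set has at most $p|T_a|+\tau\le4\tau+1$ elements. If $T_a=P_a$, then nothing remains and there is no envy. Otherwise $p|T_a|\ge3\tau$. Applying~\eqref{eq:balanced} to $a$'s own bundle gives $|X_a\cap T_a|\ge2\tau$, and therefore $v_a(X_a\cap T_a)\ge2\tau\theta_a$. It also gives $f'_a(X_b)\le f'_a(X_a)+2\tau$. Consequently,
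\[
v_a(X_b\setminus T_a)=\theta_af'_a(X_b)\le\theta_af'_a(X_a)+2\tau\theta_a\le v_a(X_a\setminus T_a)+v_a(X_a\cap T_a)=v_a(X_a).
\]
Thus $X$ is \DEF{c} for $c=4\tau+1$.

Since $n/\delta\ge2$, we have $\ln(8n/\delta)\le4\ln(n/\delta)$, so $c=O(\sqrt{\delta\ln(n/\delta)})$. Apart from the two calls to Lemma~\ref{lem:order}, the construction only sorts and rescales the values.
\end{proof}

Every complete matching is also \DEF{\delta}. Theorems~\ref{thm:lower} and~\ref{thm:upper} therefore give the following.

\begin{corollary}\label{cor:tight}
For all $n\ge2$ and $1\le d\le n-1$,
\[
c^*(n,d)=\Theta\Big(\min\big\{\delta,\sqrt{\delta\ln(n/\delta)}\big\}\Big),\qquad\text{where }\delta=\min\{d,n-d\}.
\]
The same estimate holds when valuations are restricted to be binary additive.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We showed that complete \DEF{1} matchings need not exist, and for markets with equal sides we determined the unavoidable envy up to a constant factor.

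Several questions remain. The most concrete is whether \DEF{1} can always be achieved when everyone has exactly two partners. For a fixed degree $d$ and large $n$, our bounds place $c^*(n,d)$ between $\lceil d/2\rceil$ and $d$, and it would be interesting to find the exact value. It is also natural to ask for tight bounds when the sides have different sizes, for a small counterexample with three partners per agent, and for the complexity of deciding whether a given instance has a complete \DEF{1} matching. Finally, our lower bounds rely on the two sides having opposite interests. Better guarantees may be possible when the members of each pair value one another similarly.

\appendix

\section{Omitted Material from Section~\ref{sec:binary}}\label{app:binary}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Write $D=n/d$. Choose $D_0\ge e^{15}$ so that every $D\ge D_0$ satisfies
\begin{equation}\label{eq:D0}
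\exp(-D^{1/6})+\frac{512}{D^{1/3}}+\frac{256}D\le\frac1{50}
\qquad\text{and}\qquad
\frac{\lceil D^{1/3}\rceil\ln(eD)}D\le\ln2.
\end{equation}
Set
\[
K=\lceil D^{1/3}\rceil,\qquad q=\min\Big\{\Big\lceil\frac d2\Big\rceil,\Big\lfloor\frac{\ln D}{15}\Big\rfloor\Big\},\qquad t=\frac{\sqrt{qd}}4.
\]
Then $q\ge1$ and $q\ge\min\{d,\ln D\}/30$, so
\begin{equation}\label{eq:t}
t\ge\frac1{24}\min\big\{d,\sqrt{d\ln D}\big\}.
\end{equation}

Let $(S_1,\dots,S_K)$ be a sequence of subsets of $R$, each of size $d$. Define the \emph{old part} $O_k=S_k\cap(S_1\cup\dots\cup S_{k-1})$ and the \emph{new part} $N_k=S_k\setminus O_k$. Call the sequence \emph{spread} if $|O_k|\le dD^{-2/3}$ for every $k$. In a spread sequence, the new parts are pairwise disjoint and each has size at least $d/2$.

\medskip\noindent
\emph{Every complete matching contains a spread sequence of left bundles.}
Suppose that $S_1,\dots,S_{k-1}$ have been chosen, where $k\le K$, and let $U$ be their union. Then $|U|\le(K-1)d\le dD^{1/3}$. Each right agent lies in exactly $d$ left bundles. Hence the average of $|X_b\cap U|$ over $b\in L$ is $|U|/D\le dD^{-2/3}$. We take $S_k$ to be a bundle that attains at most this average.

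\medskip\noindent
\emph{One test for each spread sequence.}
Row $i$ passes the test of the sequence $(S_1,\dots,S_K)$ if $h_i(S_k)\ge t/2$ for some $k$. By~\eqref{eq:D0}, the number of tests is at most
\[
\binom nd^K\le(eD)^{dK}=\exp\Big(n\cdot\frac{K\ln(eD)}D\Big)\le2^n.
\]
By~\eqref{eq:excess}, we have $h_i(S_k)=H_i(N_k)+H_i(O_k)-H_i(R)/D$. Thus the row passes whenever the following three events all occur:
\begin{enumerate}
\item[(i)] $H_i(N_k)\ge t$ for some $k$;
\item[(ii)] $|H_i(O_k)|<t/4$ for every $k$;
\item[(iii)] $|H_i(R)|/D<t/4$.
\end{enumerate}
We bound the probability that each event fails for a random row.

For (i), note that $|N_k|\ge\lceil d/2\rceil\ge q$. We can therefore split $N_k$ into $q$ blocks, each of size at least $\lfloor|N_k|/q\rfloor\ge d/(4q)$. By~\eqref{eq:signs}, each block independently has sum at least $\frac14\sqrt{d/q}$ with probability at least $3/32>1/11$. If all $q$ blocks do, then $H_i(N_k)\ge t$. Since $\ln11<15/6$, it follows that
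\[
\Pr[H_i(N_k)\ge t]\ge11^{-q}\ge D^{-1/6}.
\]
The new parts are disjoint, so (i) fails with probability at most $\exp(-KD^{-1/6})\le\exp(-D^{1/6})$.

For (ii), we use $(t/4)^2\ge d/256$. By Chebyshev's inequality, each index $k$ violates the bound with probability at most $256|O_k|/d\le256D^{-2/3}$. Since $K\le2D^{1/3}$, event (ii) fails with probability at most $512D^{-1/3}$.

For (iii), the variance of $H_i(R)/D$ is $n/D^2=d/D$. By Chebyshev's inequality, event (iii) fails with probability at most $256/D$.

By~\eqref{eq:D0}, a random row fails any given test with probability at most $1/50$.

\medskip\noindent
\emph{Conclusion.}
Take the matrix given by Lemma~\ref{lem:tests}, and let $X$ be any complete matching. It contains a spread sequence of left bundles, and more than half of the rows pass the test of this sequence. For these rows $m_i(X)\ge t/2$, and for the remaining rows $m_i(X)\ge0$ by~\eqref{eq:meanzero}. Hence $\sum_{i\in L}m_i(X)\ge nt/4$, and the lemma follows from~\eqref{eq:t}.
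\end{proof}

\section{Omitted Material from Section~\ref{sec:additive}}\label{app:additive}

We use Spencer's theorem~\cite{S85} in the following form. The algorithmic statement follows by iterating the partial coloring algorithm of Lovett and Meka~\cite{LM15}, which applies to arbitrary real vectors.

\begin{proposition}[\cite{S85,LM15}]\label{prop:spencer}
There is an absolute constant $C_0$ such that, for all integers $k\ge s\ge1$ and every matrix $A\in[-1,1]^{k\times s}$, there is a vector $x\in\{-1,1\}^s$ with $\|Ax\|_\infty\le C_0\sqrt{s\ln(2k/s)}$. Such a vector can be found in expected polynomial time.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
We first record three properties of $g$. It is increasing on $(0,n]$, and $g(s)\ge1$ for $1\le s\le n$. For $0<s\le s'\le n$, we have
\begin{equation}\label{eq:g1}
\frac{g(s')}{s'}\le\sqrt{\frac s{s'}}\cdot\frac{g(s)}s.
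\end{equation}
Finally, for $0<s\le n$, we have
\begin{equation}\label{eq:g2}
g(2s/3)\le\sqrt{\frac23\Big(1+\frac{\ln(3/2)}{\ln8}\Big)}\cdot g(s)\le0.9\,g(s).
\end{equation}

\medskip\noindent
\emph{Splitting a set.}
Let $S\subseteq\Omega$ have size $s\ge2$. Form a matrix with $2n+1$ rows and $s$ columns from the restrictions to $S$ of the functions in $\mathcal F$ and the constant function $1$, adding zero rows if necessary. By Proposition~\ref{prop:spencer}, there is a signing with discrepancy at most $\Delta=C_0\,g(s)$. Its positive class $Q$ satisfies $\big||Q|-s/2\big|\le\Delta/2$, and $|f(Q)-f(S)/2|\le\Delta/2$ for all $f\in\mathcal F$.

By adding or removing at most $(\Delta+1)/2$ elements, we turn $Q$ into a set $S'\subseteq S$ of size $\lfloor s/2\rfloor$. Since $\big||S'|/s-1/2\big|\cdot f(S)\le1/2$, we get
\begin{equation}\label{eq:split}
\Big|f(S')-\frac{|S'|}s\,f(S)\Big|\le\Delta+1\le C_1\,g(s)\qquad\text{for all }f\in\mathcal F,
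\end{equation}
where $C_1=C_0+1$. The same inequality holds with $S\setminus S'$ in place of $S'$. Both parts have size between $s/3$ and $2s/3$.

Starting from $\Omega$, split recursively until only singletons remain. This gives a binary tree whose nodes are subsets of $\Omega$. Order $\Omega$ by reading the leaves from left to right, and close this order into a cycle. There are $n-1$ splits, so the expected running time is polynomial.

For the analysis, fix $f\in\mathcal F$. For $S\subseteq\Omega$, let $\err(S)=f(S)-|S|\,f(\Omega)/n$. This quantity is additive over disjoint sets, and $\err(\Omega)=0$.

\medskip\noindent
\emph{Error on a node.}
By~\eqref{eq:split}, the average of $f$ over a node of size $s$ differs from its average over either child by at most $3C_1\,g(s)/s$. Let $T$ be a node of size $u$. Its $j$th ancestor has size at least $(3/2)^ju$. By~\eqref{eq:g1}, the averages of $f$ over $T$ and over $\Omega$ therefore differ by at most
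\[
3C_1\,\frac{g(u)}u\sum_{j\ge1}\Big(\frac23\Big)^{j/2}\le15C_1\,\frac{g(u)}u.
\]
Multiplying by $u$ gives $|\err(T)|\le15C_1\,g(|T|)$.

\medskip\noindent
\emph{Error on an interval inside a node.}
A prefix of a node $T$ is a disjoint union of nodes from the subtree of $T$, at most one from each depth. A node that lies $j$ levels below $T$ has size at most $(2/3)^j|T|$. By~\eqref{eq:g2}, the absolute error on a prefix of $T$ is at most
\[
15C_1\,g(|T|)\sum_{j\ge0}0.9^j=150C_1\,g(|T|).
\]
An interval of $T$ is the difference of two prefixes, so its absolute error is at most $300C_1\,g(|T|)$.

\medskip\noindent
\emph{Error on an arc.}
Let $I$ be an arc of size $d\le n/2$. Call the maximal nodes of size at most $d$ \emph{blocks}. They partition the cycle into arcs. Each block has more than $d/3$ elements, because its parent has more than $d$. Hence $I$ contains at most two blocks entirely and meets at most two others.

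The intersection of $I$ with a block is a single interval of that block. Otherwise the complement of $I$, which has at least $d$ elements, would be a proper subset of the block. It follows that $|\err(I)|\le1200C_1\,g(d)$.

If $I$ has size $d>n/2$, then $\Omega\setminus I$ is an arc of size $n-d$, and $\err(I)=-\err(\Omega\setminus I)$. This proves the lemma with $C=1200C_1$.
\end{proof}

\end{document}
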